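\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{A short proof of consistency for the estimators of the stability and localisability functions of multistable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\bbbr{{\bf R}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\newcommand{\fin}{\ \mbox{\rule{1ex}{1ex}}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\maketitle

\begin{abstract}
\noindent Le Gu\'evel proposed estimators of the stability function $\alpha$ and the localisability function $H$ of a multistable process, computed from $n$ increments of step $1/N$. We give short, self-contained proofs of their consistency. For $H$, we obtain the original theorem under fewer assumptions and with a rate. For $\alpha$, the original statement allows every $n\to\infty$ with $n=o(N)$, and we show that it is false in that generality. We prove it under restrictions on $n$ which two examples show to be optimal.
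\end{abstract}

\section{Introduction}

A multistable process \cite{FLV,LGLV} resembles, near each time $t$, a stable process with index $\alpha(t)$ and self-similarity exponent $H(t)$. Le Gu\'evel \cite{LG} estimates these two numbers from a window of $n=n(N)$ increments of step $1/N$ around $t$. Theorems 1 and 2 of that paper state that the estimators $\hat\alpha_N$ and $\hat H_N$ converge in every $L^q$. Their proofs rest on a tail estimate and a small ball estimate from \cite{LGLV3}, and on a covariance inequality from \cite{PTA}. Later works such as \cite{AH,Dang} study other estimators, with $\alpha$ constant, and we know of no other proof of these two theorems.

This note gives proofs which use none of those three results. We must first point out that {\em Theorem 1 of \cite{LG} is false as stated}. For the multistable L\'evy motion with $\alpha(t)=5/(3+t)$ on $(0,1)$ and $n\sim N/\sqrt{\log N}$, all its hypotheses hold, but $\hat\alpha_N(t)$ is consistent at no point. The gap is in the proof of \cite[Theorem 4]{LG}: the term $A_N(p)$ is bounded as if the points of the window were within $O(1/N)$ of its centre $t_0$, whereas the distance reaches $n/(2N)$.

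Only the condition on $n$ has to be changed. If the other hypotheses are made at $t_0$ alone, the conclusion holds for $n=o(N^{1-H(t_0)})$. This is the range that the argument of \cite{LG} gives once the distance is corrected, and the windows of \cite{Dang} lie in it. If they are made at every point, as in the second half of the original theorem and in its applications, the conclusion holds in the much wider range $n=o(N/\log N)$. In each case we give a counterexample for every sequence $n(N)$ outside the range. Theorem 2 of \cite{LG} needs no correction and is proved in full. We do not revisit the central limit theorem of that paper.

For $\hat\alpha_N$, we cut the window into blocks of bounded length. Each block is asymptotically a piece of one stationary sequence, and the triangle inequality in $L^1$ combines the blocks whatever their dependence. Local approximation by stationary sequences is a standard method for time series, see \cite{DRW}. For $\hat H_N$, the difficulty is to show that increments are rarely very small. We deduce this from Esseen's concentration inequality and from a two-step recurrence satisfied by any combination of two power functions.

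Sections \ref{Model} and \ref{Construct} describe the processes and the estimators. The consistency theorems are stated in Section \ref{MR} and the tools in Section \ref{InterRes}. Section \ref{exa} presents the counterexamples. The assumptions are listed in Section \ref{Assum}, and Section \ref{proo} contains all the proofs.

\section{Model}\label{Model}

The setting is that of \cite{LG}. Let $(E,{\cal E},m)$ be a $\sigma$-finite measure space, and let $r>0$ be a function such that $\hat m(dx)=m(dx)/r(x)$ is a probability. Let $U$ be an open interval, $\alpha:U\to[c,d]\subset(0,2)$ a $C^1$ function, and $f(t,u,\cdot)\in L^{\alpha(u)}(m)$ for $t,u\in U$.

\head{Series representation}

Take three independent sequences: the points $(\Gamma_i)$ of a unit rate Poisson process on $(0,\infty)$, independent variables $(V_i)$ with law $\hat m$, and independent symmetric signs $(\gamma_i)$. Put
\begin{equation}\label{field}
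X(t,u)=\sum_{i\ge1}\gamma_i\left(\frac{C_{\alpha(u)}\,r(V_i)}{\Gamma_i}\right)^{1/\alpha(u)}f(t,u,V_i),
\end{equation}
where $C_\eta=(\int_0^\infty x^{-\eta}\sin x\,dx)^{-1}=\frac2\pi\Gamma(\eta)\sin\frac{\pi\eta}2$. For fixed $u$ these series converge almost surely, and $\sum_j\theta_jX(t_j,u)$ is symmetric $\alpha(u)$-stable with scale $\|\sum_j\theta_jf(t_j,u,\cdot)\|_{\alpha(u)}$ \cite[Theorem 3.10.1]{ST}.

\head{Multistable processes}

The multistable process is $Y(t)=X(t,t)$. As in \cite{LG}, we assume throughout that there is a $C^1$ function $H:U\to(0,1)$ such that $X(\cdot,u)$ is localisable at $u$ with exponent $H(u)$. This means that the process $\tau^{-H(u)}(X(u+\tau\,\cdot,u)-X(u,u))$ has a non-trivial limit in finite dimensional distributions as $\tau\downarrow0$.

\section{Construction of the estimators}\label{Construct}

Let $n=n(N)$ be a positive even integer and $t_0\in U$. The window $I_N$ is the set of integers $k$ with $-n/2\le k-[Nt_0]<n/2$. We write
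\[
Y_{k,N}=Y\Big(\frac{k+1}N\Big)-Y\Big(\frac kN\Big),\qquad S_N(p)=\Big(\frac1n\sum_{k\in I_N}|Y_{k,N}|^p\Big)^{1/p}.
\]
The estimator of $H(t_0)$ is
\[
\hat H_N(t_0)=-\frac1{n\log N}\sum_{k\in I_N}\log|Y_{k,N}|.
\]

Fix $p_0\in(0,c)$ and $\gamma\in(0,1)$. Let $\zeta_\beta$ have characteristic function $e^{-|\theta|^\beta}$, so that
\begin{equation}\label{mom}
\E|\zeta_\beta|^p=\frac{2^{p-1}\Gamma(1-p/\beta)}{p\int_0^\infty u^{-p-1}\sin^2u\,du},\qquad 0<p<\beta .
\end{equation}
For $p\in[p_0,2]$ and $\beta\in[0,2]$, set
\[
R^{(N)}(p)=\frac{S_N(p_0)}{S_N(p)},\qquad
R_\beta(p)=\frac{(\E|\zeta_\beta|^{p_0})^{1/p_0}}{(\E|\zeta_\beta|^p)^{1/p}}\ \mbox{ if }p<\beta,\qquad R_\beta(p)=0\ \mbox{ otherwise}.
\]
When $R^{(N)}$ is undefined we set it equal to $1$; this convention plays no role. All these functions are non-increasing, with values in $[0,1]$. We compare them with the distance
\[
\rho(R,R')=\int_{p_0}^2|R(p)-R'(p)|^\gamma\,dp .
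\]
By (\ref{mom}) and dominated convergence, $\beta\mapsto R_\beta$ is continuous for $\rho$. The estimator $\hat\alpha_N(t_0)$ is the smallest minimiser of $\beta\mapsto\rho(R^{(N)},R_\beta)$ on $[0,2]$. The triangle inequality gives
\begin{equation}\label{tri}
\rho(R_{\hat\alpha_N(t_0)},R_\beta)\le2\rho(R^{(N)},R_\beta)\qquad\mbox{for all }\beta\in[0,2].
\end{equation}

\section{Main results}\label{MR}

All the conditions named below come from \cite{LG} and are recalled in Section \ref{Assum}. We call (S) and (D) the self-similarity and decorrelation hypotheses of \cite[Theorem 1]{LG}.

\subsection{The stability function}

\begin{theo}\label{Talpha}
Assume (R1), (M1)--(M3) and $n\to\infty$. Let (S) and (D) hold at $t_0\in U$, and suppose that either
\begin{itemize}
\item[(a)] $n=o(N^{1-H(t_0)})$, or
\item[(b)] $n=o(N/\log N)$ and (S) holds in a neighbourhood of $t_0$.
\end{itemize}
Then, for all $q>0$,
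\[
\lim_{N\to\infty}\E|\hat\alpha_N(t_0)-\alpha(t_0)|^q=0 .
\]
If (S) and (D) hold at every point of $U$ and $n=o(N/\log N)$, then, for all $q>0$,
\[
\lim_{N\to\infty}\E\int_U|\hat\alpha_N(t)-\alpha(t)|^q\,dt=0 .
\]
\end{theo}

\noindent{\bf Remark:} By Proposition \ref{Sharp}, neither bound on $n$ can be relaxed in general. If $H$ is constant, the proof works with $n=o(N)$ in place of $n=o(N/\log N)$.

\subsection{The localisability function}

\begin{theo}\label{TH}
Assume (R1), (M1)--(M4), (H1), (H2), (H4), (H5) and $n=o(N)$. For all $[a,b]\subset U$ and $q>0$ there is a constant $K$ such that, for $N$ large,
\[
\sup_{t\in[a,b]}\E|\hat H_N(t)-H(t)|^q\le K\Big(\frac1{\log N}+\frac nN\Big)^q .
\]
In particular $\E|\hat H_N(t_0)-H(t_0)|^q\to0$ for all $t_0\in U$, and $\E\int_a^b|\hat H_N(t)-H(t)|^q\,dt\to0$.
\end{theo}

\noindent{\bf Remark:} The further conditions (M5)--(M7) and (H3) of \cite[Theorem 2]{LG} are not needed.

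\section{Intermediate results}\label{InterRes}

Both theorems use the following moment version of the tail estimate of \cite{LGLV3}. As in that paper, we differentiate each term of the series. Conditioning on $(\Gamma_i)$ then replaces the splitting into six series made there.

\begin{lem}\label{Lip}
Assume (R1) and (M1)--(M3). Let $J\subset U$ be a compact interval and $0<p<\min_J\alpha$. There is a constant $K$ such that, for $t\in U$ and $u,v\in J$,
\[
\E|X(t,v)-X(t,u)|^p\le K|v-u|^p .
\]
\end{lem}

The next lemma is classical. Reading mixing off bivariate characteristic functions goes back to Maruyama \cite{Mar}; see \cite{Gro} for stable sequences.

\begin{lem}\label{Erg}
Assume (S) and (D) at $t_0$, and let $0<p<\alpha(t_0)$. Put $\xi_j=X(j+1,t_0)-X(j,t_0)$ and $M_p=\E|\xi_0|^p$. Then
\[
\varepsilon_\ell:=\E\Big|\frac1\ell\sum_{j=0}^{\ell-1}|\xi_j|^p-M_p\Big|\longrightarrow0\qquad\mbox{as }\ell\to\infty .
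\]
\end{lem}

The following law of large numbers replaces \cite[Theorem 4]{LG}. The correct normalisation of $S_N(p)$ is
\[
T_N(p)=\Big(\frac1n\sum_{k\in I_N}N^{-pH(k/N)}\Big)^{1/p},
\]
which for wide windows need not be equivalent to $N^{-H(t_0)}$.

\begin{theo}\label{LLN}
Assume (R1), (M1)--(M3), $n\to\infty$ and $n=o(N)$. Let (S) and (D) hold at $t_0$. Suppose that $n=o(N^{1-H(t_0)})$, or that (S) holds in a neighbourhood of $t_0$. Then, for $0<p<\alpha(t_0)$,
\[
S_N(p)^p/T_N(p)^p\longrightarrow M_p\qquad\mbox{in }L^1 .
\]
\end{theo}

The last tool is a small ball inequality. It is used only for Theorem \ref{TH}, and it requires none of the conditions of Section \ref{Assum}.

\begin{lem}\label{Ball}
There are $K,\kappa>0$, depending only on $c$, such that every increment $\Delta=Y(v)-Y(u)$ satisfies
\[
\P(|\Delta|\le xy)^2\;\P(|\Delta|>x)\le Ky^\kappa\qquad(x>0,\ 0<y\le1).
\]
\end{lem}

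\section{Examples}\label{exa}

Take $E=\bbbr$ with Lebesgue measure, and $r(x)=2e^{|x|}$. Let $e_t={\bf 1}_{[0,t]}$ for $t\ge0$ and $e_t=-{\bf 1}_{[t,0]}$ for $t<0$. For $U$ bounded and $c>1$, the kernel $f(t,u,\cdot)=e_t$ defines the symmetric multistable L\'evy motion, for which $H=1/\alpha$. On $[0,1]$ it has the same law as the version in \cite{LG}, because the Poisson process $(\Gamma_i/r(V_i),V_i)$ has intensity $ds\,m(dx)$ whatever $r$ is.

This kernel is bounded, does not depend on $u$, and vanishes outside a fixed compact set, so (R1) and (M1)--(M3) hold. Each $X(\cdot,u)$ is a stable L\'evy motion, and (S) and (D) hold everywhere. Hence $\hat\alpha_N$ is consistent when $n\to\infty$ and $n=o(N/\log N)$. For wider windows we have the following.

\begin{prop}\label{Sharp}
Let $\max(1,p_0)<\alpha_0<2$, $n\to\infty$ and $n=o(N)$.
\begin{itemize}
\item[(i)] If $n\log N/N\not\to0$, there is a multistable L\'evy motion for which the first conclusion of Theorem \ref{Talpha} fails at every $t_0\in U$, and the second fails too. If $n\log N/N\to\infty$ and $p_0<5/4$, one can take $\alpha(t)=5/(3+t)$ on $U=(0,1)$.
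\item[(ii)] If $n/N^{1-1/\alpha_0}\not\to0$, there is a multistable process with $H\equiv1/\alpha_0$ which satisfies (R1) and (M1)--(M3), as well as (S) and (D) at $t_0=0$, and for which $\hat\alpha_N(0)$ does not converge to $\alpha(0)$ in probability.
\end{itemize}
\end{prop}

\section{Assumptions}\label{Assum}

We keep the labels of \cite{LG} and list only the conditions that we use. Norms are taken with respect to $m$, and bounds are required for all $u,v\in U$ and $x\in E$.

\head{Regularity}
\begin{itemize}
\item (R1) For each $t\in U$ and almost every $x$, the map $v\mapsto f(t,v,x)$ is differentiable on $U$, with derivative $f'_v$.
\end{itemize}

\head{Moment conditions}
\begin{itemize}
\item (M1), (M2), (M3) For $\varphi=f$, $\varphi=f'_v$ and $\varphi=f\log r$ respectively, there is $\delta>d/c-1$ such that
\[
\sup_{t\in U}\int_E\Big[\sup_{w\in U}|\varphi(t,w,x)|^{\alpha(w)}\Big]^{1+\delta}r(x)^\delta\,m(dx)<\infty .
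\]
\item (M4) $|f(v,u,x)|\le K$.
\end{itemize}

\head{H\"older conditions}
Write $\omega(u)=H(u)-1/\alpha(u)$.
\begin{itemize}
\item (H1) $|f(v,u,x)-f(u,u,x)|\le K|v-u|^{\omega(u)}$.
\item (H2) $\|f(v,u,\cdot)-f(u,u,\cdot)\|_{\alpha(u)}\le K|v-u|^{H(u)}$.
\item (H4) As $\tau\downarrow0$, $\tau^{-1-2\omega(u)}\|f(u+\tau,u,\cdot)-f(u,u,\cdot)\|_2^2$ converges, uniformly in $u$, to a positive function $g(u)$.
\item (H5) $\|f(v,v,\cdot)-f(v,u,\cdot)\|_2\le K|v-u|$.
\end{itemize}

\head{Conditions at a point $u$}
\begin{itemize}
\item (S) The process $X(\cdot,u)$ is defined by (\ref{field}) for all times, and is $H(u)$-self-similar with stationary increments.
\item (D) With $h_j=f(j+1,u,\cdot)-f(j,u,\cdot)$, we have $\int_E|h_0h_j|^{\alpha(u)/2}\,dm\to0$ as $j\to\infty$.
\end{itemize}
Under (S), $X(\cdot,u)$ is its own local limit, so $X(1,u)$ is non-degenerate.

\section{Proofs}\label{proo}

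The constant $K$ may change at each occurrence. We write $\alpha_0=\alpha(t_0)$, $H_0=H(t_0)$ and $Z_{k,N}=N^{H(k/N)}Y_{k,N}$.

\head{Proof of Lemma \ref{Lip}}

Summing over the three functions $\varphi$ of (M1)--(M3), set
\[
W(x)=\sum_\varphi\Big(1+r(x)\sup_{w\in U}|\varphi(t,w,x)|^{\alpha(w)}\Big)^{1/c}.
\]
Since $c(1+\delta)>d$, there is $\nu\in(d,2]$ such that $\E W(V_1)^\nu\le K$, uniformly in $t$. On $J$, the derivative of $w\mapsto(C_{\alpha(w)}r(x)/s)^{1/\alpha(w)}f(t,w,x)$ is bounded by $K\phi(s)W(x)$, where
\[
\phi(s)=(1+|\log s|)\big(s^{-1/\min_J\alpha}+s^{-1/d}\big).
\]
So $D=X(t,v)-X(t,u)$ equals $\sum_i\gamma_ia_i$, where $a_i$ is a function of $(\Gamma_i,V_i)$ and $|a_i|\le K|v-u|\phi(\Gamma_i)W(V_i)$. As $\nu\le2$, we have $\E(|D|^\nu\mid\Gamma,V)\le(\sum a_i^2)^{\nu/2}\le\sum|a_i|^\nu$. Averaging over $V$, and then using the concavity and subadditivity of $x\mapsto x^{p/\nu}$, we get
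\[
\E|D|^p\le K|v-u|^p\,\E\Big(\sum_i\phi(\Gamma_i)^\nu\Big)^{p/\nu}
\le K|v-u|^p\left[\int_0^1\phi^p+\Big(\int_1^\infty\phi^\nu\Big)^{p/\nu}\right].
\]
The two integrals are finite because $p<\min_J\alpha$ and $\nu>d$.\fin

\head{Proof of Lemma \ref{Erg}}

For real $x,y$ we have $\big||x+y|^{\alpha_0}-|x|^{\alpha_0}-|y|^{\alpha_0}\big|\le4|xy|^{\alpha_0/2}$. Indeed, we may assume $x=1\ge|y|$, and the left side is then at most $3|y|+|y|^{\alpha_0}$. By stationarity and (D), as $j\to\infty$,
\[
\E e^{i(\theta\xi_0+\theta'\xi_j)}=\exp\Big(-\int_E|\theta h_0+\theta'h_j|^{\alpha_0}dm\Big)\longrightarrow\E e^{i\theta\xi_0}\;\E e^{i\theta'\xi_0}.
\]
Thus $(\xi_0,\xi_j)$ converges in law to an independent pair. For $A>0$, the covariances of the bounded stationary sequence $\min(|\xi_j|^p,A)$ therefore tend to $0$, and its averages converge in $L^2$ to its mean. Hence $\limsup\varepsilon_\ell\le2\,\E(|\xi_0|^p-A)_+$. Let $A\to\infty$.\fin

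\head{Proof of Theorem \ref{LLN}}

{\em One block.} Fix $\ell\ge1$, $q\in(p,\alpha_0)$ and an arbitrary sequence $k_N\in I_N$. We claim that
\begin{equation}\label{block}
(Z_{k_N+j,N})_{0\le j<\ell}\longrightarrow(\xi_j)_{0\le j<\ell}\quad\mbox{in law, with bounded $q$-th moments.}
\end{equation}
Take $u_N=k_N/N$ if (S) holds near $t_0$, and $u_N=t_0$ otherwise. Put $\delta_N=|k_N/N-u_N|+\ell/N$. In both cases $u_N\to t_0$, (S) holds at $u_N$ for $N$ large, and $N^{H(u_N)}\delta_N\to0$. Consider the vectors
\[
D(t,\tau,u)=\tau^{-H(u)}\big(X(t+(j+1)\tau,u)-X(t+j\tau,u)\big)_{0\le j<\ell}.
\]
We apply Lemma \ref{Lip} twice, on a neighbourhood of $t_0$ where $\alpha>q$. First, $(N^{H(u_N)}Y_{k_N+j,N})_j$ differs from $D(k_N/N,1/N,u_N)$ by $O(N^{H(u_N)}\delta_N)$ in $L^q$. By (S), the latter vector has the law of $D(t_0,\tau,u_N)$, where $\tau>0$ is fixed with $t_0+\ell\tau\in U$. Second, $D(t_0,\tau,u_N)$ converges in $L^q$ to $D(t_0,\tau,t_0)$, which has the law of $(\xi_j)_j$. Finally $N^{H((k_N+j)/N)-H(u_N)}\to1$, because $H$ is $C^1$ and $\delta_N\log N\to0$. This proves (\ref{block}).

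{\em The whole window.} Let $w_k=N^{-pH(k/N)}$. For a block $B\subset I_N$ of consecutive integers, put
\[
G_B=\sum_{k\in B}w_k\big(|Z_{k,N}|^p-M_p\big)\Big/\sum_{k\in B}w_k .
\]
Along any sequence of blocks of length $\ell$, the normalised weights tend to $1/\ell$. So $\E|G_B|\to\varepsilon_\ell$, by (\ref{block}) and uniform integrability. The sequence being arbitrary, this convergence is uniform over the blocks of length $\ell$.

Now fix $L$. For $n\ge L$, cut $I_N$ into blocks with lengths between $L$ and $2L$. Then $S_N(p)^p/T_N(p)^p-M_p=G_{I_N}$ is a deterministic convex combination of the corresponding $G_B$, so
\[
\limsup_{N\to\infty}\E|G_{I_N}|\le\max_{L\le\ell\le2L}\varepsilon_\ell .
\]
By Lemma \ref{Erg}, the right side tends to $0$ as $L\to\infty$.\fin

\head{Proof of Theorem \ref{Talpha}}

Under (a) or (b), $\log N\max_{k\in I_N}|H(k/N)-H_0|\to0$, so $T_N(p)\sim N^{-H_0}$ for every $p$. By Theorem \ref{LLN}, $R^{(N)}(p)\to R_{\alpha_0}(p)$ in probability for $p\in[p_0,\alpha_0)$. The same holds for $p\ge\alpha_0$, because $0\le R^{(N)}(p)\le R^{(N)}(p')$ for $p'<\alpha_0$, and $R_{\alpha_0}(p')\to0$ as $p'\uparrow\alpha_0$ by (\ref{mom}). Bounded convergence and (\ref{tri}) give
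\[
\E\rho(R_{\hat\alpha_N(t_0)},R_{\alpha_0})\le2\,\E\rho(R^{(N)},R_{\alpha_0})\longrightarrow0 .
\]
The continuous function $\beta\mapsto\rho(R_\beta,R_{\alpha_0})$ vanishes only at $\alpha_0$, since $R_\beta$ is positive exactly on $[p_0,\beta)$. By compactness of $[0,2]$, $\hat\alpha_N(t_0)\to\alpha_0$ in probability. Being bounded, it converges in every $L^q$.

For the second statement, note that $\|f(t,t_0,\cdot)\|_{\alpha_0}=|t|^{H_0}\|f(1,t_0,\cdot)\|_{\alpha_0}$ by (S), and that this quantity is bounded on $U$ by (M1). So $U$ is bounded, and bounded convergence in $t$ concludes.\fin

\head{Proof of Lemma \ref{Ball}}

We have $\Delta=\sum_i\gamma_iF(\Gamma_i,V_i)$, with $F$ of the form $F(s,z)=A(z)s^{-a}-B(z)s^{-b}$ and $0<a,b\le1/c$. Let $\mu=ds\,\hat m(dz)$ be the intensity of the Poisson process $(\Gamma_i,V_i)$, and put
\[
Q(x)=\int\min(1,F^2/x^2)\,d\mu .
\]
This is finite because $f(t,t,\cdot)\in L^{\alpha(t)}(m)$. We may assume $Q>0$, since otherwise $\Delta=0$. We use two standard bounds:
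\begin{equation}\label{two}
\P(|\Delta|>x)\le Q(x),\qquad\P(|\Delta|\le x)^2\le K/Q(x).
\end{equation}
For the first, some term of the series exceeds $x$ in modulus with probability at most $\mu(|F|>x)$, and Chebyshev's inequality applies to the sum of the other terms.

The second is Esseen's inequality \cite{Ess}, whose proof we recall. By scaling take $x=1$, and write $Q=Q(1)$. The function $y\mapsto\int_{-1}^1(1-|\theta|)e^{i\theta y}d\theta$ is non-negative, and at least $1/2$ on $[-1,1]$. Also $\E e^{i\theta\Delta}=\exp(-\int(1-\cos\theta F)\,d\mu)$. Jensen's inequality for the probability $\min(1,F^2)\,d\mu/Q$ then gives
\[
\P(|\Delta|\le1)\le2\int_{-1}^1\E e^{i\theta\Delta}\,d\theta\le2\sup_{y>0}\int_{-1}^1\exp\Big(-Q\,\frac{1-\cos\theta y}{\min(1,y^2)}\Big)d\theta\le\frac K{\sqrt Q}.
\]
The last step uses $1-\cos s\ge2s^2/\pi^2$ on $[-\pi,\pi]$. It is immediate for $y\le1$. For $y>1$ the integral covers at most $3y$ periods, each contributing at most $K/(y\sqrt Q)$.

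We come to the main point. Both $s^{-a}$ and $s^{-b}$, and hence $F$, satisfy
\[
F(s,z)=(2^a+2^b)F(2s,z)-2^{a+b}F(4s,z).
\]
So $|F(s,z)|\le\Lambda\max(|F(2s,z)|,|F(4s,z)|)$ with $\Lambda=3\cdot4^{1/c}$. Inserting this in the definition of $Q$ and changing variables in $s$, we obtain
\[
Q(x)\le\Big(\frac12+\frac14\Big)Q(x/\Lambda).
\]
By iteration and (\ref{two}), $\P(|\Delta|\le x\Lambda^{-j})^2\,\P(|\Delta|>x)\le K(3/4)^j$ for every integer $j\ge0$. This gives the lemma with $\kappa=\log(4/3)/\log\Lambda$.\fin

\head{Proof of Theorem \ref{TH}}

Let $J\subset U$ be a compact interval containing $[a,b]$ in its interior. Put $f_{u,\tau}=f(u+\tau,u,\cdot)-f(u,u,\cdot)$. We first check that, for $u\in J$ and $\tau>0$ small,
\begin{equation}\label{scale}
K^{-1}\le\tau^{-H(u)}\|f_{u,\tau}\|_{\alpha(u)}\le K .
\end{equation}
The upper bound is (H2). By (H1),
\[
\tau^{-1-2\omega(u)}\|f_{u,\tau}\|_2^2\le K\big(\tau^{-H(u)}\|f_{u,\tau}\|_{\alpha(u)}\big)^{\alpha(u)},
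\]
so the lower bound follows from (H4) once $g$ is known to be continuous. By (M4), (H2) and (H5), the map $u\mapsto f(u,u,\cdot)$ is continuous in $L^2(m)$. By (H4), (H5) and $\sup\omega<1/2$, the function $\sqrt g$ is the uniform limit on $J$ of the continuous functions $u\mapsto\tau^{-1/2-\omega(u)}\|f(u+\tau,u+\tau,\cdot)-f(u,u,\cdot)\|_2$. This proves (\ref{scale}).

Let $N$ be large, and let $u=k/N$ and $v=(k+1)/N$ lie in $J$. The bounds that follow are uniform in $k$ and $N$. Write
\[
Z_{k,N}=N^{H(u)}\big(X(v,u)-X(u,u)\big)+N^{H(u)}\big(X(v,v)-X(v,u)\big).
\]
The first term is symmetric stable, with index in $[c,d]$ and, by (\ref{scale}), scale in $[K^{-1},K]$. So its density and its moment of order $c/2$ are bounded. The second term tends to $0$ in $L^{c/2}$ by Lemma \ref{Lip}, since $\max_JH<1$. Hence $\E|Z_{k,N}|^{c/2}\le K$, and $\P(|Z_{k,N}|>x_0)\ge1/2$ for some fixed $x_0>0$.

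Lemma \ref{Ball} now gives $\P(|Z_{k,N}|\le x_0y)\le Ky^{\kappa/2}$ for $0<y\le1$. Thus both tails of $\log|Z_{k,N}|$ decay exponentially, and $\E\big|\log|Z_{k,N}|\big|^q\le K$. For $t_0\in[a,b]$,
\[
\hat H_N(t_0)-H(t_0)=\frac1n\sum_{k\in I_N}\big(H(k/N)-H(t_0)\big)-\frac1{n\log N}\sum_{k\in I_N}\log|Z_{k,N}| .
\]
The first term is $O(n/N)$. We may assume $q\ge1$, and Minkowski's inequality shows that the second is $O(1/\log N)$ in $L^q$. Both bounds are uniform in $t_0$.\fin

\head{Proof of Proposition \ref{Sharp}}

Here $\alpha_0$ is the number given in the statement and $H_0=1/\alpha_0$. Fix $c'$ and $c$ with $\max(1,p_0)<c'<c<\alpha_0$. There are $p_1\in(p_0,c)$ and $\varepsilon>0$, not depending on the process, such that
\begin{equation}\label{fail}
R^{(N)}(p_1)\le\varepsilon\quad\Longrightarrow\quad\hat\alpha_N(t_0)<c' .
\end{equation}
Indeed, by monotonicity and (\ref{tri}) with $\beta=0$, the left side implies $\rho(R_{\hat\alpha_N(t_0)},0)\le2(p_1-p_0+2\varepsilon^\gamma)$. We can make this smaller than the positive number $\min_{c'\le\beta\le2}\rho(R_\beta,0)$.

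\smallskip
(i) For $b>0$, take the multistable L\'evy motion with $H(t)=H_0+b(t-1/2)$, on an interval $U\ni1/2$ where $\alpha=1/H$ stays in a compact subset of $[c,2)$. Let $t_0\in U$ and $\lambda_N=b\,n\log N/N$. Summing a geometric series, and writing $k_0=\min I_N$, we find
\[
T_N(p)\sim N^{-H(k_0/N)}\Big(\frac{1-e^{-p\lambda_N}}{p\lambda_N}\Big)^{1/p}.
\]
Along any subsequence on which $\lambda_N\ge1$, Theorem \ref{LLN} therefore gives
\[
\P\big(R^{(N)}(p_1)\le K\lambda_N^{1/p_1-1/p_0}\big)\longrightarrow1,
\]
with $K$ depending only on $p_0$ and $p_1$. Since $n\log N/N\not\to0$, we can choose $b$ such that $\lambda_N\ge1$ and $K\lambda_N^{1/p_1-1/p_0}\le\varepsilon$ along a subsequence. Along it, $\P(\hat\alpha_N(t_0)<c')\to1$ for every $t_0\in U$ by (\ref{fail}), while $\alpha(t_0)\ge c$. So both conclusions fail, the second by Fatou's lemma. If $n\log N/N\to\infty$, every $b>0$ works. The explicit example corresponds to $H_0=7/10$, $b=1/5$ and $c=5/4$.

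\smallskip
(ii) Let $U=(-1,1)$, $\alpha\equiv\alpha_0$ and $t_0=0$, and let $L$ be the L\'evy motion with kernel $e_t$. Fix $\eta\in(0,1/8)$. Choose $N_1<N_2<\cdots$ such that the $n_i=n(N_i)$ are large, $\inf_i n_iN_i^{H_0-1}>0$ and $n_{i+1}/N_{i+1}<1/N_i$.

For each $i$, select $[\eta n_i/2]$ even integers $k$ in $(n_i/4,n_i/2)$. At each corresponding point $k/N_i$, place a smooth non-negative bump, supported in $((k-1)/N_i,(k+1)/N_i)$, with maximum $\eta^{-1/p_0}N_i^{-H_0}$ at $k/N_i$. The bumps of level $i$ lie in $(n_i/(8N_i),n_i/(2N_i))$, so they vanish at all the observation points of the other levels. Their sum $\psi$ is smooth away from $0$, and $\psi(t)/t$ is bounded. With the convention $\psi(0)/0=0$, define
\[
f(t,u,\cdot)=e_t+u\,\frac{\psi(t)}t\,e_1,\qquad\mbox{so that}\qquad Y(t)=L(t)+\psi(t)L(1).
\]
The functions $f$ and $f'_v$ are bounded and vanish for $|x|>1$, so (R1) and (M1)--(M3) hold. As $X(\cdot,0)=L$, (S) and (D) hold at $0$. For $u\ne0$, $X(\cdot,u)-L$ is smooth near $u$, so $X(\cdot,u)$ is localisable at $u$ with exponent $H_0$.

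Let $N=N_i$. The variables $N^{H_0}Y_{k,N}$, $k\in I_N$, are obtained from independent copies of $\zeta_{\alpha_0}$ by adding $\pm\eta^{-1/p_0}L(1)$ to a proportion $\eta+o(1)$ of them. We use the law of large numbers and the inequality $|x+y|^p\le2|x|^p+2|y|^p$, valid for $0<p\le2$. Up to terms tending to $0$ in probability,
\[
\big(N^{H_0}S_N(p_0)\big)^{p_0}\le2|L(1)|^{p_0}+2M_{p_0},\qquad
\big(N^{H_0}S_N(p_1)\big)^{p_1}\ge\tfrac12\eta^{1-p_1/p_0}|L(1)|^{p_1}-M_{p_1}.
\]
If $\eta$ is small enough, it follows that $\liminf_i\P(R^{(N_i)}(p_1)\le\varepsilon)\ge\P(1\le|L(1)|\le2)>0$. By (\ref{fail}), $\hat\alpha_N(0)$ does not converge to $\alpha_0$ in probability.\fin

\end{document}
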